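\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\B}{\mathfrak{b}}
\newcommand{\C}{\mathfrak{c}}
\newcommand{\la}{\lambda}
\newcommand{\LBA}{\operatorname{LBA}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Quant}{\operatorname{Quant}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Universal automorphisms of adjoint representations]
{On the universal automorphisms of the adjoint representations of Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Enriquez (math/0101059) proved that the group $\cG_0(\KK)$ of universal
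automorphisms of the adjoint representations of Lie bialgebras is
$1+\hbar\KK[[\hbar]]$. We give a short proof, in which a Lie bialgebra is
written as a quotient of a free Lie algebra having one extra generator with
zero cobracket. It needs no normal form for universal operations, no double
and no Yang--Baxter equation. It also shows that the theorem holds when
universality is weakened to naturality.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Results on $\cG_0(\KK)$}

Fix a field $\KK$ of characteristic zero and put $R=\KK[[\hbar]]$. All
$R$-modules below are topologically free, that is, of the form $V[[\hbar]]$
for a $\KK$-vector space $V$ of any dimension, and tensor products are
$\hbar$-adically completed. We write $\LBA_\hbar$ for the category of Lie
bialgebras on such modules.

Consider a family $\rho=(\rho_\A)$, with $\rho_\A\in\End_R(\A)$ for each
object $\A$ of $\LBA_\hbar$. It is \emph{natural} if
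$\rho_\B\circ f=f\circ\rho_\A$ for every morphism $f:\A\to\B$. It is
\emph{universal} if it is given by one formula for all $\A$, namely an
$\hbar$-adically convergent linear combination of composites of brackets,
cobrackets and permutations of tensor factors. Morphisms commute with these
operations, so a universal family is natural.

The group $\cG_0(\KK)$ of \cite{E1,E2} consists of the universal families
which reduce to the identity modulo $\hbar$, are compatible with duals
($\rho_{\A^*}=\rho_\A^t$), and satisfy
\begin{equation}\label{eq:ad}
\rho_\A([x,y])=[\rho_\A(x),y]\qquad\text{for all $\A$ and all $x,y\in\A$.}
\end{equation}
Our aim is to reprove the following result.

\begin{thm}[{\cite[Theorem 1.1]{E2}}]\label{thm:G0}
The elements of $\cG_0(\KK)$ are exactly the families $(\la\id_\A)$ with
$\la\in1+\hbar\KK[[\hbar]]$.
\end{thm}

The interest of this group comes from quantization. In \cite{E1}, the set
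$\Quant(\KK)$ of universal quantization functors compatible with duals and
doubles is identified with $\cG_0(\KK)\times\Sha(\KK)$, where $\Sha(\KK)$ is
an explicit set of classes of families of Lie polynomials. Theorem
\ref{thm:G0} determines the first factor.

We prove a stronger statement.

\begin{thm}\label{thm:nat}
If $\rho$ is a natural family satisfying \eqref{eq:ad}, there is a
$\la\in R$ such that $\rho_\A=\la\id_\A$ for every object $\A$ of
$\LBA_\hbar$.
\end{thm}

Theorem \ref{thm:G0} follows at once. An element of $\cG_0(\KK)$ is a scalar
$\la$ by Theorem \ref{thm:nat}, and its reduction modulo $\hbar$ gives
$\la\in1+\hbar R$. Conversely, such a scalar satisfies all the conditions
defining $\cG_0(\KK)$.

\subsection{Relation with earlier work}

The proof in \cite{E2} has three steps. First, all universal endomorphisms
are put in a normal form, described by pairs of multilinear Lie polynomials
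(\cite[Proposition 2.1]{E2}; see \cite[Section 1.3]{EG} for the general
structure theorem, credited there to Enriquez and Positselski). Next,
\eqref{eq:ad} is translated, by means of the double, into an identity in a
universal algebra for the classical Yang--Baxter equation. Finally, this
identity is solved using the Poincar\'e--Birkhoff--Witt filtration of a free
algebra. Remark 3 of \cite{E2} replaces the last step by an antisymmetry
argument, which gives the simplest earlier proof known to us. That argument
starts from the same identity, so it still requires the first two steps.

The proof below uses none of the three steps. Its ingredients are known. The
Lie bialgebra $F(\C)$ freely generated by a Lie coalgebra $\C$, and the map
$F(\A)\to\A$, occur in \cite{E1,E2}; in the proof of Theorem \ref{thm:G0}
given in \cite{E2}, $F(\C)$ serves to show that the normal form is unique.
Our use of antisymmetry in \eqref{eq:key} is in the spirit of the remark just
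quoted. Lemma \ref{lem:cent} is a weak form of the classical description of
the centralizer of a free generator, and it is known that a noncommutative
free Lie algebra has no scalars other than those of its ground ring
\cite[Section 2.3]{KM}. What we add is the observation that naturality
carries this rigidity from free Lie algebras to all Lie bialgebras, so that
the universal operations never have to be described. Everything we use is
proved below from the definition of a free Lie algebra. The further results of
\cite{E2}, on derivations and isotropy groups, are not treated here.

\section{Proof of Theorem \ref{thm:nat}}

\subsection{The Lie bialgebra $F(\C)$}

Let $L(W)$ denote the free Lie algebra over $\KK$ on a vector space $W$. For
$\C=W[[\hbar]]$, put $F(\C)=L(W)[[\hbar]]$. An $R$-linear map from $\C$ to a
Lie algebra over $R$ extends uniquely to a Lie algebra morphism on $F(\C)$:
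extend it from $W$ to $L(W)$, and then $\hbar$-adically.

A \emph{cocycle} on a Lie algebra is an $R$-linear map $\gamma$ to a module
over it, such that $\gamma([x,y])=x\cdot\gamma(y)-y\cdot\gamma(x)$. The
kernel of a cocycle is a closed Lie subalgebra. Hence
\begin{equation}\label{eq:van}
\text{a cocycle on $F(\C)$ which vanishes on $\C$ is zero.}
\end{equation}
Recall that a Lie bialgebra is a Lie algebra $\A$ with a cocycle
$\delta:\A\to\wedge^2\A\subset\A\otimes\A$ satisfying the co-Jacobi identity
$\Cyc\circ(\delta\otimes\id)\circ\delta=0$. Here $\Cyc$ is the sum of the
three cyclic permutations of the factors of $\A^{\otimes3}$.

\begin{prop}\label{prop:free}
Let $(\C,\delta_\C)$ be a Lie coalgebra over $R$, and let $F=F(\C)$.
\begin{enumerate}
\item[(a)] The map $\delta_\C$ extends to a cobracket $\delta$ making $F$ an
object of $\LBA_\hbar$.
\item[(b)] Any Lie coalgebra morphism from $\C$ to an object $\A$ of
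$\LBA_\hbar$ extends to a Lie bialgebra morphism $\pi:F\to\A$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Extend $x\mapsto(x,\delta_\C(x))$ to a Lie algebra morphism from $F$ to
the semidirect product $F\ltimes\wedge^2F$, where $\wedge^2F$ is an abelian
ideal. Its first component is the identity, so its second component is a
cocycle $\delta$ extending $\delta_\C$.

The map $J=\Cyc\circ(\delta\otimes\id)\circ\delta$ vanishes on $\C$. By
\eqref{eq:van}, it is enough to check that $J$ is a cocycle. Write
$\delta(x)=x'\otimes x''$, with summation understood. The cocycle identity
for $\delta([x,y'])$ gives
\[
(\delta\otimes\id)(x\cdot\delta(y))
=x\cdot(\delta\otimes\id)(\delta(y))-B(x,y),
\]
where
\[
B(x,y)=(y'\cdot\delta(x))\otimes y''
=[y',x']\otimes x''\otimes y''+x'\otimes[y',x'']\otimes y''.
\]
Rotating the last term and using $x'\otimes x''=-x''\otimes x'$, we get
\[
\Cyc B(x,y)=\Cyc\big([y',x']\otimes(x''\otimes y''-y''\otimes x'')\big).
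\]
This is symmetric in $x$ and $y$. The terms $B(x,y)$ and $B(y,x)$ therefore
cancel when $\Cyc\circ(\delta\otimes\id)$ is applied to
$\delta([x,y])=x\cdot\delta(y)-y\cdot\delta(x)$, leaving
$J([x,y])=x\cdot J(y)-y\cdot J(x)$.

(b) Let $\pi$ be the extension to a Lie algebra morphism, and let $F$ act on
$\A\otimes\A$ through $\pi$. Then
$\delta_\A\circ\pi-(\pi\otimes\pi)\circ\delta$ is a cocycle vanishing on
$\C$, so it is zero by \eqref{eq:van}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nat}}

For a vector space $V$ and a new generator $t$, we grade $L(V\oplus\KK t)$ by
the degree in $t$. The part of degree zero is $L(V)$.

\begin{lemma}\label{lem:cent}
If $u\in L(V\oplus\KK t)$ commutes with $t$, then its component $u_0$ of
degree zero in $t$ vanishes.
\end{lemma}

\begin{proof}
By homogeneity, $[t,u_0]=0$. Let $E$ be the derivation of $L(V)$ which
multiplies brackets of length $n$ by $n$. It is injective, as $\KK$ has
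characteristic zero. The Lie algebra morphism
$L(V\oplus\KK t)\to\KK E\ltimes L(V)$ which fixes $V$ and sends $t$ to $E$
maps $[t,u_0]$ to $E(u_0)$. So $u_0=0$.
\end{proof}

Now let $\rho$ be a natural family satisfying \eqref{eq:ad}. Regard $R$ as a
Lie bialgebra with zero bracket and cobracket, and set $\la=\rho_R(1)$.

Let $\A=V[[\hbar]]$ be any object of $\LBA_\hbar$. Form the Lie coalgebra
$\C=\A\oplus Rt$, with the given cobracket on $\A$ and with $\delta(t)=0$,
and put
\[
F=F(\C)=L(V\oplus\KK t)[[\hbar]].
\]
The projection $\C\to\A$ is a Lie coalgebra morphism. By Proposition
\ref{prop:free}, $F$ is an object of $\LBA_\hbar$, and there is a morphism
$\pi:F\to\A$ with $\pi(t)=0$ and $\pi(x)=x$ for $x\in\A\subset\C$.

Since $\delta(t)=0$, the map $R\to F$, $1\mapsto t$, is also a morphism of
Lie bialgebras. Naturality gives $\rho_F(t)=\la t$. For $x\in\A\subset F$,
two applications of \eqref{eq:ad} in $F$ then yield
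\begin{equation}\label{eq:key}
[t,\rho_F(x)]=-\rho_F([x,t])=\rho_F([t,x])=[\rho_F(t),x]=\la[t,x].
\end{equation}
Thus $u=\rho_F(x)-\la x$ commutes with $t$. By Lemma \ref{lem:cent}, each
coefficient of the series $u$ in $\hbar$ is a combination of brackets
containing $t$. These are killed by $\pi$, so $\pi(u)=0$. Naturality with
respect to $\pi$ now gives
\[
\rho_\A(x)=\rho_\A(\pi(x))=\pi(\rho_F(x))=\la x.
\]
As $\la$ does not depend on $\A$, this proves Theorem \ref{thm:nat}, and with
it Theorem \ref{thm:G0}. \qed

\begin{remark}
In \cite{E1}, the elements of $\cG_0(\KK)$ are written as series
$\rho_\A\in\End(\A)[[\hbar]]$, where $\A$ runs over Lie bialgebras over
$\KK$. This formulation is covered as well. With $R$ replaced by $\KK$ and the
completions omitted, the argument above proves Theorem \ref{thm:nat} over
$\KK$, and one applies it to each coefficient of the series.
\end{remark}

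\begin{thebibliography}{KM}

\bibitem[E1]{E1}
B.~Enriquez, \emph{Quantization of Lie bialgebras and shuffle algebras of Lie
algebras}, arXiv:math/0008128.

\bibitem[E2]{E2}
B.~Enriquez, \emph{On some universal algebras associated to the category of
Lie bialgebras}, arXiv:math/0101059.

\bibitem[EG]{EG}
B.~Enriquez and N.~Geer, \emph{Compatibility of quantization functors of Lie
bialgebras with duality and doubling operations}, arXiv:0707.2337.

\bibitem[KM]{KM}
O.~Kharlampovich and A.~Myasnikov, \emph{Undecidability of the first order
theories of free non-commutative Lie algebras}, arXiv:1704.07853.

\end{thebibliography}

\end{document}
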